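# The Wells sequences of a quandle extension by transport of structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardakov and Singh constructed a four-term exact sequence relating 1-cocycles, automorphisms and second cohomology for an abelian extension of a quandle. We give a short, self-contained proof. We regard a cocycle as a binary operation and let permutations of the underlying set act on it. Cohomology classes become orbits, automorphism groups become stabilisers, and exactness takes one line. The same argument handles dynamical extensions. We show that the dynamical sequence, as originally stated, fails for a quandle with three elements. We determine exactly when it holds, and prove a corrected version for every extension.

## 1. The theorem and its history

### 1.1. Statement

A *quandle* is a nonempty set $X$ with a binary operation $*$ such that, for all $x,y,z\in X$:

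- (Q1) $x*x=x$;
- (Q2) the map $x\mapsto x*y$ is bijective;
- (Q3) $(x*y)*z=(x*z)*(y*z)$.

Fix a quandle $X$ and an abelian group $A$, written additively. Neither need be finite. As in [CJKLS], $Z^2(X;A)$ is the group of functions $\alpha:X\times X\to A$ satisfying

$$
\alpha(x,x)=0,\qquad \alpha(x,y)+\alpha(x*y,z)=\alpha(x,z)+\alpha(x*z,y*z). \tag{1}
$$

For $\lambda:X\to A$ put $\delta\lambda(x,y)=\lambda(x*y)-\lambda(x)$. Then

$$
Z^1(X;A)=\ker\delta,\qquad H^2(X;A)=Z^2(X;A)/\operatorname{im}\delta .
$$

Any function $\alpha:X\times X\to A$ determines, and is determined by, the operation

$$
(x,s)*_\alpha(y,t)=\bigl(x*y,\ s+\alpha(x,y)\bigr)
$$

on $X\times A$. This operation always satisfies (Q2). The second coordinates of (Q1) and (Q3) are the two equations (1). Thus

$$
\alpha\in Z^2(X;A)\iff *_\alpha\text{ is a quandle operation.} \tag{2}
$$

In that case $E=(X\times A,*_\alpha)$ is the *abelian extension* defined by $\alpha$.

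Let $\operatorname{Aut}_A(E)$ be the set of automorphisms of $E$ of the form

$$
\psi(x,s)=\bigl(\phi x,\ \theta s+\mu(x)\bigr),\qquad \phi\in\operatorname{Aut}(X),\quad \theta\in\operatorname{Aut}(A),\quad \mu:X\to A, \tag{3}
$$

and put $\Psi(\psi)=(\phi,\theta)$. For $g=(\phi,\theta)$ define

$$
{}^g\alpha(x,y)=\theta\,\alpha(\phi^{-1}x,\phi^{-1}y).
$$

**Theorem 1** (Bardakov–Singh [BS, Theorems 6.6 and 7.3]). *The rule $g[\alpha]=[{}^g\alpha]$ defines an action of $\operatorname{Aut}(X)\times\operatorname{Aut}(A)$ on $H^2(X;A)$ by group automorphisms. Let $\alpha\in Z^2(X;A)$, let $E$ be its extension, and put $\Theta_\alpha(g)=[\alpha]-g[\alpha]$.*

*(a) The set $\operatorname{Aut}_A(E)$ is a group, $\Psi$ is a homomorphism, and there is an exact sequence*

$$
0\longrightarrow Z^1(X;A)\longrightarrow \operatorname{Aut}_A(E)\xrightarrow{\ \Psi\ }\operatorname{Aut}(X)\times\operatorname{Aut}(A)\xrightarrow{\ \Theta_\alpha\ }H^2(X;A).
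$$

*Exactness at the product means that $\operatorname{im}\Psi=\Theta_\alpha^{-1}(0)$.*

*(b) The map $\Theta_\alpha$ is a derivation, and any two maps $\Theta_\alpha,\Theta_\beta$ differ by an inner derivation.*

### 1.2. Previous work

The model is Wells's sequence for group extensions [We]. For groups, its description through an action on classes of extensions, and the derivation property, are developed by Buckley [Bu] and by Jin and Liu [JL].

Bardakov and Singh [BS] prove Theorem 1(a) through four propositions, each a calculation with cocycles. They obtain (b) from the correspondence between derivations and complements in a semidirect product. Their non-abelian counterpart [BS, Theorem 5.4], for the dynamical cocycles of Andruskiewitsch and Graña [AG], uses a separate series of calculations. The subject is presented again in the monograph [BES, Chapter 16], and Karmakar, Saraf and Singh give a version for symmetric racks [KSS, Theorem 6.7].

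Wires [Wi] proves a Wells sequence for extensions realising affine data in arbitrary varieties. His proof rests on his cohomology theory for such data, and it checks the action, the homomorphism property and the two inclusions separately. He also observes that the Wells map is a principal derivation, which is the observation we use for (b).

### 1.3. What is new

1. We prove Theorem 1 in full from one elementary lemma and two substitutions (Sections 2 and 3). No result from the literature is used. Section 5 lists the verifications that become unnecessary.
2. We show that [BS, Theorem 5.4] is false as stated. The same lemma gives a necessary and sufficient condition for it to hold, and a corrected sequence that holds without further hypotheses (Section 4). I know of no earlier correction.

The tools are standard: transport of structure and the reasoning of the Frattini argument. That cohomologous dynamical cocycles give isomorphic extensions goes back to [AG]. Iftikhar and Nagy [IN, §4] combine automorphisms and coboundaries into one group, acting on both points and cocycles, in order to count nilpotent loops. Zhang [Z, §3] transports brackets to describe changes of section for $n$-Lie algebras. The contribution here is to obtain every assertion about both quandle sequences from this one device.

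## 2. The lemma

Let $w$ be a permutation of a set $Y$, and let $m$ be a binary operation on $Y$. Define

$$
(w\cdot m)(a,b)=w\bigl(m(w^{-1}a,w^{-1}b)\bigr). \tag{4}
$$

This is a left action of $\operatorname{Sym}(Y)$ on operations, and $w$ is an isomorphism from $(Y,m)$ to $(Y,w\cdot m)$. Consequently:

- **(T1)** The stabiliser of $m$ is $\operatorname{Aut}(Y,m)$.
- **(T2)** If $m$ is a quandle operation, so is $w\cdot m$.

**Lemma.** *Let $N$ and $G$ be subgroups of $\operatorname{Sym}(Y)$ that preserve a set $\mathcal Z$ of operations on $Y$. Suppose that $G$ normalises $N$ and that $N\cap G=1$. Then $G$ acts on the set $\mathcal Z/N$ of $N$-orbits by $g[m]=[g\cdot m]$. For $m\in\mathcal Z$ and $E=(Y,m)$, the map*

$$
p:NG\cap\operatorname{Aut}(E)\longrightarrow G,\qquad ng\longmapsto g,
$$

*is a homomorphism of groups, with kernel $N\cap\operatorname{Aut}(E)$ and image $\{g\in G: g[m]=[m]\}$.*

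*Proof.* Since $gN=Ng$, the group $G$ permutes the $N$-orbits as stated. The group $NG$ is a semidirect product, so $ng\mapsto g$ is a homomorphism with kernel $N$, and $p$ is its restriction to a subgroup. Finally, by (T1),

$$
g\in\operatorname{im}p\iff n\cdot(g\cdot m)=m\text{ for some }n\in N\iff g[m]=[m].\qquad\blacksquare
$$

## 3. Proof of Theorem 1

Take $Y=X\times A$. Let $N\cong A^X$ and $G=\operatorname{Aut}(X)\times\operatorname{Aut}(A)$ consist of the permutations

$$
n_\lambda(x,s)=(x,\ s+\lambda(x)),\qquad g(x,s)=(\phi x,\ \theta s).
$$

Then $gn_\lambda g^{-1}=n_{\theta\lambda\phi^{-1}}$ and $N\cap G=1$. The products $n_\lambda g$ are exactly the maps of the form (3), with $\mu=\lambda\phi$. Hence $NG\cap\operatorname{Aut}(E)=\operatorname{Aut}_A(E)$ and $p=\Psi$.

Let $\beta$ be any cocycle. By (4), the operations $n_\lambda\cdot *_\beta$ and $g\cdot *_\beta$ send the pair $(x,s),(y,t)$ to

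$$
\bigl(x*y,\ s-\lambda(x)+\beta(x,y)+\lambda(x*y)\bigr)
\quad\text{and}\quad
\bigl(x*y,\ s+\theta\beta(\phi^{-1}x,\phi^{-1}y)\bigr),
$$

respectively. Identifying $\beta$ with $*_\beta$, this says

$$
n_\lambda\cdot\beta=\beta+\delta\lambda,\qquad g\cdot\beta={}^g\beta. \tag{5}
$$

By (2) and (T2), both groups therefore preserve $\mathcal Z=Z^2(X;A)$. The first formula in (5) gives

$$
\mathcal Z/N=H^2(X;A),\qquad N\cap\operatorname{Aut}(E)=\{n_\lambda:\delta\lambda=0\}\cong Z^1(X;A).
$$

The Lemma now gives the action of $G$ on $H^2(X;A)$, which is additive because $\beta\mapsto{}^g\beta$ is. It also gives all of (a), since $\Theta_\alpha(g)=0$ means $g[\alpha]=[\alpha]$.

For (b), we have

$$
\Theta_\alpha(gh)=\bigl([\alpha]-g[\alpha]\bigr)+g\bigl([\alpha]-h[\alpha]\bigr)=\Theta_\alpha(g)+g\,\Theta_\alpha(h),
$$

and $\Theta_\alpha(g)-\Theta_\beta(g)=gc-c$, where $c=[\beta]-[\alpha]$. $\blacksquare$

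## 4. Dynamical extensions

This section treats the non-abelian counterpart. It is not needed for Theorem 1.

### 4.1. Definitions

Let $S$ be a nonempty set with symmetric group $\Sigma_S$. A *dynamical 2-cocycle* is a family of maps $\alpha_{x,y}:S\times S\to S$, for $x,y\in X$, such that

$$
(x,s)*_\alpha(y,t)=\bigl(x*y,\ \alpha_{x,y}(s,t)\bigr) \tag{6}
$$

is a quandle operation on $X\times S$. Written out, (Q1)–(Q3) are the usual conditions: $\alpha_{x,x}(s,s)=s$, each $\alpha_{x,y}(-,t)$ is bijective, and

$$
\alpha_{x*y,z}\bigl(\alpha_{x,y}(s,t),u\bigr)=\alpha_{x*z,y*z}\bigl(\alpha_{x,z}(s,u),\alpha_{y,z}(t,u)\bigr).
$$

Let $\mathcal Z^2(X;S)$ be the set of these cocycles, identified with their operations.

For $\lambda:X\to\Sigma_S$ and $g=(\phi,\theta)\in\operatorname{Aut}(X)\times\Sigma_S$, put

$$
k_\lambda(x,s)=(x,\lambda_xs),\qquad g(x,s)=(\phi x,\theta s).
$$

The permutations $k_\lambda$ form a group $K$. It is normalised by $g$, because

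$$
gk_\lambda g^{-1}(x,s)=\bigl(x,\ \theta\lambda_{\phi^{-1}x}\theta^{-1}s\bigr). \tag{7}
$$

By (4), transporting $*_\alpha$ along $k_\lambda$ or $g$ gives another operation of the form (6), with

$$
\begin{aligned}
(k_\lambda\cdot\alpha)_{x,y}(s,t)&=\lambda_{x*y}\,\alpha_{x,y}(\lambda_x^{-1}s,\lambda_y^{-1}t),\\
(g\cdot\alpha)_{x,y}(s,t)&=\theta\,\alpha_{\phi^{-1}x,\phi^{-1}y}(\theta^{-1}s,\theta^{-1}t).
\end{aligned}
$$

Both are cocycles by (T2). These are exactly the formulas by which [BS, §4] defines cohomologous cocycles and the action of $\operatorname{Aut}(X)\times\Sigma_S$. So the dynamical cohomology set is

$$
\mathcal H^2(X;S)=\mathcal Z^2(X;S)/K,
$$

and by (7) the action descends to it.

Fix $x_0\in X$ and $\alpha\in\mathcal Z^2(X;S)$, and let $E=(X\times S,*_\alpha)$. Write $\operatorname{Aut}^{x_0}(X)$ for the stabiliser of $x_0$. Let $\operatorname{Aut}^{x_0}_S(E)$ consist of the automorphisms of $E$ of the form

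$$
\psi(x,s)=(\phi x,\tau_xs),\qquad \phi\in\operatorname{Aut}^{x_0}(X). \tag{8}
$$

Each $\tau_x$ is bijective because $\psi$ and $\phi$ are. Define

$$
\Phi(\psi)=(\phi,\tau_{x_0}),\qquad
\Omega(g)=g[\alpha]\in\mathcal H^2(X;S)\quad\text{for }g\in\operatorname{Aut}^{x_0}(X)\times\Sigma_S.
$$

### 4.2. A counterexample

Theorem 5.4 of [BS] asserts that $\operatorname{im}\Phi=\Omega^{-1}([\alpha])$. However, $(\mathrm{id},\theta)$ is the permutation $k_\lambda$ with $\lambda$ constantly equal to $\theta$. Hence the subgroup

$$
C=\{\mathrm{id}\}\times\Sigma_S
$$

always lies in $\Omega^{-1}([\alpha])$. It need not lie in $\operatorname{im}\Phi$.

**Example.** Let $S=\{0,1,2\}$, with $1*0=2$, $2*0=1$, and $s*t=s$ otherwise. This operation is idempotent. Its right translations are the identity and $(1\,2)$, both of which are automorphisms. So $S$ is a quandle.

Take $X=\{x_0\}$ and $\alpha_{x_0,x_0}(s,t)=s*t$. Then $E\cong S$ and $\operatorname{im}\Phi=\{\mathrm{id}\}\times\operatorname{Aut}(S)$. Every automorphism of $S$ fixes $0$, the only element with a nontrivial right translation. Thus $\operatorname{im}\Phi$ has order $2$, whereas $\Omega^{-1}([\alpha])=C$ has order $6$.

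The gap is in the last line of the proof of [BS, Proposition 5.2]. The lift constructed there satisfies $\Phi(\psi)=(\phi,\lambda_{x_0}^{-1}\theta)$, and $\lambda_{x_0}$ need not be the identity.

### 4.3. The corrected theorem

The remedy is to make the cohomology set respect the base point too. Put

$$
N=\{k_\lambda\in K:\lambda_{x_0}=\mathrm{id}\},\qquad \mathcal H^2(X,x_0;S)=\mathcal Z^2(X;S)/N,
$$

and write $[\alpha]_0$ for the $N$-orbit of $\alpha$. The three groups in the sequence of [BS], and the map $\Phi$, stay unchanged.

**Theorem 2.** *Let $X,x_0,S,\alpha$ be arbitrary as above.*

*(a) The set $\operatorname{Aut}^{x_0}_S(E)$ is a group, and $\Phi$ is a homomorphism with*

$$
\ker\Phi=\{k_\lambda:\lambda_{x_0}=\mathrm{id},\ k_\lambda\cdot\alpha=\alpha\}.
$$

*With $\Omega_0(g)=[g\cdot\alpha]_0$, the sequence*

$$
1\longrightarrow\ker\Phi\longrightarrow\operatorname{Aut}^{x_0}_S(E)\xrightarrow{\ \Phi\ }\operatorname{Aut}^{x_0}(X)\times\Sigma_S\xrightarrow{\ \Omega_0\ }\mathcal H^2(X,x_0;S)
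$$

*is exact, in the sense that $\operatorname{im}\Phi=\Omega_0^{-1}([\alpha]_0)$.*

*(b) The original map $\Omega$ satisfies $\Omega^{-1}([\alpha])=C\cdot\operatorname{im}\Phi$. Hence the sequence of [BS, Theorem 5.4] is exact if and only if $C\subseteq\operatorname{im}\Phi$. This condition says that every permutation of the fibre over $x_0$ extends to an automorphism of $E$ inducing the identity on $X$.*

*Proof.* (a) Let $G=\operatorname{Aut}^{x_0}(X)\times\Sigma_S$. It normalises $N$ by (7), since $\phi$ fixes $x_0$. Also $N\cap G=1$.

Every element of $NG$ has the form (8). Conversely, if a permutation $\psi$ has that form and $g=(\phi,\tau_{x_0})$, then $\psi g^{-1}$ preserves every fibre and fixes the fibre over $x_0$ pointwise. So $\psi g^{-1}\in N$. Thus $NG\cap\operatorname{Aut}(E)=\operatorname{Aut}^{x_0}_S(E)$ and $p=\Phi$. Apply the Lemma with $\mathcal Z=\mathcal Z^2(X;S)$.

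(b) We have $K=NC$, since $\lambda_x=(\lambda_x\lambda_{x_0}^{-1})\lambda_{x_0}$. Therefore

$$
\begin{aligned}
\Omega(g)=[\alpha]&\iff (ncg)\cdot\alpha=\alpha\text{ for some }n\in N,\ c\in C\\
&\iff cg\in\operatorname{im}\Phi\text{ for some }c\in C.\qquad\blacksquare
\end{aligned}
$$

**Racks.** Theorems 1 and 2 hold for racks with the same proofs. Delete (Q1) and the corresponding conditions $\alpha(x,x)=0$ and $\alpha_{x,x}(s,s)=s$.

## 5. Comparison with the original proof

The table lists the auxiliary results used in [BS] for the two sequences and the derivation property, and what takes their place here.

| Step | In [BS] | Here |
|---|---|---|
| Automorphisms act on cocycles | Lemma 4.1 and Proposition 6.1, by expanding the cocycle identity | An isomorphic copy of a quandle is a quandle |
| The action descends to cohomology | Propositions 4.2 and 6.1, by transforming the coboundary equation | $gN=Ng$ |
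| The lifts form a group | Lemma 5.1 and Proposition 6.3, by computing inverses and products | An intersection of two subgroups |
| The kernel | Propositions 5.3 and 6.5 | The stabiliser of $\alpha$ in $N$ |
| The image | Propositions 5.2 and 6.4, by proving two inclusions and checking a lift | The last line of the Lemma |
| $\Theta$ is a derivation | Proposition 7.1 and Lemma 7.2, using complements | One identity, as in [Wi] |

In the proof of Theorem 1, the cocycle identity is used only to read off (2). The only calculations with the operation of the extension are the two substitutions (5).
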